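\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}

\title{Uniform One-Bit Recovery with ReLU Generative Priors:\\
The Minimax Rate in Noise, Depth and Corruption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider uniform recovery, from $m$ dithered one-bit measurements, of all vectors of norm at most $R$ in the range of an $n$-layer ReLU network $G:\R^k\to\R^d$. For pre-quantization noise of size $\sigma$ and a fraction $\beta$ of adversarially flipped bits, we construct an estimator with error of order
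\[
\sqrt{\frac{\sigma(R+\sigma)H}{m}}+(R+\sigma)\Big(\frac Hm+\beta\Big),
\qquad H=kn\log\frac{ed}{k}+k\log\Big(e+\min\Big\{\frac R\sigma,\frac mk\Big\}\Big).
\]
The sensing vectors need only be centered and isotropic with equivalent $L_1$ and $L_2$ norms. The noise has an unknown law and need not have any moments. Under mild conditions on $(k,n,d)$ we prove a lower bound that matches this rate up to a constant factor, for every decoder and every dithering distribution. In particular, the linear dependence on depth is necessary, which answers a question of Qiu, Wei and Yang. We also sharpen the guarantee for their empirical risk minimizer, and show that $O(\log m)$ calls to their program reach the optimal rate up to logarithms for sub-exponential data without bit flips.
\end{abstract}

\section{Introduction}

In one-bit compressed sensing, a high-dimensional vector must be reconstructed from the signs of a few random linear measurements. Qiu, Wei and Yang \cite{QWY} studied targets $\theta_0$ in the range of an $n$-layer ReLU network $G:\R^k\to\R^d$, observed through $y_i=\sign(\ip{a_i}{\theta_0}+\xi_i+\tau_i)$ with noise $\xi_i$ and a random threshold, or dither, $\tau_i$. Their main theorem recovers all bounded targets simultaneously to accuracy $\eps$ once
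\begin{equation}\label{eq:old}
m\gtrsim\lambda^2\log^2(\lambda m)\,\frac{kn\log(ed)+k\log m}{\eps^2},\qquad\lambda\asymp\log(1/\eps).
\end{equation}
This leaves three issues. (1) The bound needs sub-exponential tails and carries extra logarithms. (2) It does not improve as the noise gets small. (3) The accompanying lower bound is for $n=3$, and the necessity of the factor $n$ is left open. We address all three by determining the minimax error up to a constant.

\subsection{Dithered One-Bit Compressed Sensing}

Earlier uniform guarantees are of two kinds. The first kind tolerates noise above the target accuracy and uses a number of measurements that grows at least like $\eps^{-2}$. Besides \cite{QWY}, this includes the frameworks of \cite{GS,CSNL} for sub-Gaussian or Gaussian designs. For Gaussian designs, Abdalla, Balan and Chen \cite{ABC} recently showed that uniformity costs at most logarithmic factors for many discontinuous links.

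The second kind has the faster dependence $\eps^{-1}$, but needs noise below the target accuracy. The closest result is that of Dirksen and Mendelson \cite{DM}. They show that Hamming distance minimization recovers all $k$-sparse vectors in the unit ball from $\eps^{-1}k\log(ed/(k\eps))$ sub-Gaussian measurements if $\sigma\lesssim\eps/\sqrt{\log(e/\eps)}$. They also treat heavy-tailed designs under an $L_1$--$L_2$ equivalence, provided that $\sigma\lesssim\eps^{3/2}$ and that an additional empirical width is controlled. For sub-Gaussian designs, the fast rate is attained up to logarithms by projected gradient descent \cite{CY}. A convex loss that covers both regimes, with a slower rate in the noisy one, is studied in \cite{JMPS}. The known lower bounds for the noiseless problem \cite{JLBB,CMY} match up to logarithmic factors.

Rates of the intermediate form $\sqrt{\sigma k/m}+k/m$ are known in logistic and probit regression \cite{HM,KvdG,CLM,MM}. Those results concern a fixed target, a specified link, and a Gaussian or similarly regular design. We know of no such rate that is uniform in the target or allows an arbitrary noise law.

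\subsection{Generative Priors and Their Complexity}

Bora et al.\ \cite{BJPD} showed that $O(kn\log d)$ linear measurements suffice for a ReLU prior. One-bit analogues for Gaussian designs appear in \cite{LGTS,CSNL}, and \cite{MWL} treats targets drawn from a prior distribution. Lower bounds are given in \cite{KKP,LS}. For width $w$ and output dimension $d$, Liu and Scarlett \cite{LS} obtain $\Omega(kn\log w/\log d)$, and $\Omega(kn\log w)$ in some cases. When $w=d$, as in \cite{QWY}, the first of these is a logarithm short of the upper bound. Lower bounds for linear measurements also cannot detect the cost of quantization at low noise.

\subsection{Summary of the Main Results}

\begin{itemize}
\item Theorem \ref{thm:upper} proves the rate in the abstract, uniformly over targets and bit flips. At a constant noise level it replaces \eqref{eq:old} by $m\gtrsim kn\log(ed/k)/\eps^2$, for heavy-tailed designs and noise. At lower noise levels it improves the power of $\eps$.
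\item Theorem \ref{thm:lower} shows that every term of this rate is necessary, including the factor $n$ and both logarithms in $H$.
\item Theorem \ref{thm:erm} concerns the program of \cite{QWY}. It removes $\log^2(\lambda m)$ and $k\log m$ from \eqref{eq:old}, and shows that iterating the program gives the optimal dependence on the noise, up to logarithms.
\end{itemize}

The upper bound rests on the following observation. If we keep only the measurements whose threshold falls near the prediction of a candidate, the bits give an unbiased estimate of Huber's score \cite{Hub} at that candidate. The variance is small because few measurements are kept. We combine these scores by a min--max rule modelled on regression depth \cite{RH}, whose analysis by VC theory under contamination follows Gao \cite{Gao}. Integrating out a threshold of known law is the usual mechanism of dithering, and also of Lewbel's special regressor method \cite{Lew}. The lower bound uses the bit-extraction technique of \cite{BMM,BHLM} to place a large cube in the range of $G$. A second-moment argument then captures the additional cost of uniformity.

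\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean norm, $t_+=\max\{t,0\}$, and $\psi_h(t)=\max\{-h,\min\{t,h\}\}$. We set $\sign(0)=1$. The sub-exponential norm is $\|X\|_{\rm se}=\sup_{p\ge1}\|X\|_{L_p}/p$. The letters $c,C$ denote positive absolute constants that may change between occurrences. The constants $C_\kappa,C_K$ depend only on their subscript.

\section{Model}

Let $G(x)=(W_n(\cdots(W_1x)_+\cdots)_+)_+$, where $W_l\in\R^{d_l\times d_{l-1}}$, $d_0=k$, $d_n=d$, and all $d_l\le d$. The set of targets is $\K=\{\theta\in G(\R^k):\|\theta\|\le R\}$. Let $(a_i,\xi_i,\tau_i)_{i\le m}$ be i.i.d.\ copies of $(a,\xi,\tau)$, with $\tau$ independent of $(a,\xi)$. Denote their law by $P$ and their empirical measure by $P_m$, and put
\[
y_i(\theta)=\sign(\ip{a_i}{\theta}+\xi_i+\tau_i).
\]
Fix $\beta\in[0,1]$. A pair $(\theta_0,\tilde y)\in\K\times\{\pm1\}^m$ is \emph{admissible} if $\tilde y_i\ne y_i(\theta_0)$ for at most $\beta m$ indices. A \emph{decoder} is a Borel function of $(a_i,\tau_i,\tilde y_i)_{i\le m}$. Our guarantees hold for all admissible pairs on a single event, so the target and the flips may depend on the whole sample.\footnote{All suprema below are over Borel-parametrized families, so the events involved are universally measurable.}

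For a noise level $\sigma\ge0$, with $R/0=\infty$, define
\[
\Lambda=R+\sigma,\quad D=kn\log\frac{ed}{k},\quad T=\min\Big\{\frac R\sigma,\frac mk\Big\},\quad L=\log(e+T),\quad H=D+kL,
\]
\[
\eps_m(x)=\sqrt{\frac{\sigma\Lambda x}{m}}+\frac{\Lambda x}{m}+\Lambda\beta .
\]

In the upper bounds we take $\tau\sim\mathrm{Unif}[-\lambda,\lambda]$. The estimator has a window width $h>0$. It also fits an intercept, which absorbs any asymmetry of the noise. For $w=(\theta,b)\in\mathcal W=\K\times[-h,h]$, let $\ell_w(a)=\ip a\theta+b$ and
\[
g_{w,w'}(a,\tau)=\sign\big(\ell_{w'}(a)-\ell_w(a)\big)\,
\one\{|\ell_w(a)+\tau|\le h\}\,\one\{|\ell_w(a)|\le\lambda-h\}.
\]
We define
\begin{equation}\label{eq:est}
\hat w=(\hat\theta,\hat b)\in\arg\min_{w\in\mathcal W}\ \max_{w'\in\mathcal W}\ \hat S(w,w'),
\qquad \hat S(w,w')=\frac1m\sum_{i=1}^m\tilde y_i\,g_{w,w'}(a_i,\tau_i).
\end{equation}
Both extrema are attained, since $\hat S$ takes finitely many values.

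\section{Main Results}

We state the upper bound in \S\ref{sec:up}, the lower bound in \S\ref{sec:low}, and the results on the program of \cite{QWY} in \S\ref{sec:erm}.

\subsection{Statistical Guarantee}\label{sec:up}

\begin{assumption}\label{as}
The vector $a$ is centered and isotropic, and $\E|\ip av|\ge\kappa\|v\|$ for all $v$ and some $\kappa\in(0,1]$. The noise $\xi$ is independent of $a$, and $\Pr(|\xi|\le\sigma)\ge3/4$.
\end{assumption}

\begin{theorem}\label{thm:upper}
There is $C_*\ge1$, depending only on $\kappa$, with the following property. Let Assumption \ref{as} hold, let $m\ge1$ and $u\ge0$, and set
\[
\lambda=\frac{48\Lambda}{\kappa},\qquad h=6\sigma+C_*\lambda\Big(\frac{H+u}{m}+\beta\Big).
\]
With probability at least $1-e^{-u}$, for every admissible $(\theta_0,\tilde y)$, every solution of \eqref{eq:est} satisfies
\[
\|\hat\theta-\theta_0\|\le C_\kappa\min\{R,\ \eps_m(H+u)\}.
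\]
\end{theorem}

\begin{remark}[Sample Complexity]
For $\eps\le R$ and fixed $\kappa,u$, accuracy $\eps$ is reached when $\beta\lesssim\eps/\Lambda$ and
\[
m\gtrsim\Big(\frac{\sigma\Lambda}{\eps^2}+\frac\Lambda\eps\Big)\Big(kn\log\frac{ed}k+k\log\Big(e+\frac R{\sigma+\eps}\Big)\Big).
\]
Take $R=1$. If $\sigma\asymp1$, this is $D/\eps^2$. If $\sigma=\sqrt\eps$, it is $D/\eps^{3/2}$ up to a logarithm, whereas \eqref{eq:old} exceeds $D/\eps^2$ and the fast rates of \cite{DM} do not apply. If $\sigma=0$, it has the order already known for sub-Gaussian designs \cite{DM}. The proof uses only that $\K$ is bounded and lies in $e^D$ subspaces of dimension $k$. It therefore also covers $k$-sparse vectors, with $D=k\log(ed/k)$.
\end{remark}

\begin{remark}[Hypotheses]
If $X$ has unit second moment and $\|X\|_{\rm se}\le K$, then $1\le\E|X|\,\E|X|^3\le(3K)^3\,\E|X|$. So the sub-exponential model of \cite{QWY}, with noise independent of $a$, satisfies Assumption \ref{as} with $\kappa=(3K)^{-3}$ and $\sigma=4\|\xi\|_{\rm se}$. Noise that is merely uncorrelated with $a$ is covered by Theorem \ref{thm:erm}.

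The estimator needs valid values of $R,\sigma,\kappa,\beta$. Like the fast-rate decoders of \cite{DM,JMPS,CY}, and unlike that of \cite{QWY}, it uses the thresholds chosen by the experimenter. Without them the fast rate can fail: if $d=1$, $a=\pm1$, $\xi=0$ and $\lambda\ge2R$, the data $(a_i,y_i)$ amount to $m$ signs of mean $\theta_0/\lambda$.
\end{remark}

\subsection{Information-Theoretic Lower Bound}\label{sec:low}

Let $\phi(t)=1/(1+e^{-t})$ be the logistic distribution function.

\begin{theorem}\label{thm:lower}
Let $k\ge6$, $n\ge2$, $d\ge16k$ and $D\le d$. There is a network $G$, depending only on $(k,n,d)$, such that the following holds for all $R,\sigma,\beta,m$. Let $a\sim\mathcal N(0,I_d)$, let $\xi$ be $\sigma/2$ times a standard logistic variable, and let $\tau$ have any law, the three being independent. For every decoder $\hat\theta$, with probability at least $1/5$ some admissible pair satisfies
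\[
\|\hat\theta-\theta_0\|\ge c\min\{R,\eps_m(D)\}.
\]
If also $D\ge k\log k$, the same holds with $\eps_m(H)$ in place of $\eps_m(D)$.
\end{theorem}

These distributions satisfy Assumption \ref{as} with $\kappa=1/2$, because $2\phi(2)-1>3/4$. Taking $u=3$ in Theorem \ref{thm:upper} gives the following.

\begin{corollary}
Let $k\ge6$, $n\ge2$, $d\ge16k$ and $k\log k\le D\le d$. Consider the smallest uniform error that a dithering law and a decoder can guarantee with probability $9/10$ under Assumption \ref{as} with $\kappa=1/2$. For the worst network, this error lies between $c\min\{R,\eps_m(H)\}$ and $C\min\{R,\eps_m(H)\}$.
\end{corollary}

\begin{remark}[Range of Parameters]
A condition such as $D\le d$ is needed, since the complexity cannot keep growing with $n$ in a fixed ambient dimension. The condition $D\ge k\log k$ holds if $d\ge k^{3/2}$ or $n\ge\log k$. It is not needed when $\sigma\gtrsim R$, because then $H\asymp D$. We do not know whether it can be removed in general.
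\end{remark}

\subsection{Recovery by Empirical Risk Minimization}\label{sec:erm}

We do not claim that \eqref{eq:est} can be computed efficiently. It is therefore useful to know what the program of \cite{QWY} can achieve. That program is
\begin{equation}\label{eq:erm}
\min_{x\in\R^k}\ \|G(x)\|^2-2\ip z{G(x)},
\end{equation}
with $z=\frac\lambda m\sum_iy_i(\theta_0)a_i$. For any $z$, it finds a nearest point of the closed cone $G(\R^k)$. Shrinking that point radially into the ball of radius $R$ gives a nearest point $\Pi(z)$ of $\K$.

\begin{theorem}\label{thm:erm}
Let $\beta=0$ and $u\ge0$. Suppose that $a$ is isotropic, $\|\ip av\|_{\rm se}\le K\|v\|$ for all $v$, $\|\xi\|_{\rm se}\le\sigma$, and $\E[\xi a]=0$.
\begin{enumerate}
\item[(a)] Let $\eps\in(0,R]$, $\lambda\ge C_K\Lambda\log(e\Lambda/\eps)$ and $m\ge C_K\lambda^2(D+u)/\eps^2$. With probability at least $1-e^{-u}$, for all $\theta_0\in\K$, every solution $\hat x$ of \eqref{eq:erm} satisfies $\|G(\hat x)-\theta_0\|\le\eps$.
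\item[(b)] Let $\lambda\ge C_K\Lambda\log(em)$ and $\gamma=(D+k\log(em)+u)/m$. Start from $\theta^{(0)}=0$ and iterate
\[
\theta^{(j+1)}=\Pi\Big(\theta^{(j)}+\frac\lambda m\sum_{i=1}^m\big[y_i(\theta_0)-\sign(\ip{a_i}{\theta^{(j)}}+\tau_i)\big]a_i\Big).
\]
With probability at least $1-2e^{-u}$, for all $\theta_0\in\K$ and all $j\ge\log_2m$,
\[
\|\theta^{(j)}-\theta_0\|\le C_K\big(\sqrt{\sigma\lambda\gamma}+\lambda\gamma\log(em)\big).
\]
\end{enumerate}
\end{theorem}

The iteration in (b) is the dithered form of binary iterative hard thresholding \cite{JLBB}, studied for sub-Gaussian designs in \cite{CY}. Our addition is the dependence on $\sigma$, under sub-exponential tails. A logarithm-free bound in the spirit of (a) is proved in \cite{ABC} for sparse vectors and undithered Gaussian measurements.

\section{Proofs of Main Results}

\subsection{Proof of Theorem \ref{thm:upper}}

We need three lemmas, which are proved in Appendix \ref{app:up}. The first is the standard count of linear pieces \cite{BJPD,NP}.

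\begin{lemma}\label{lem:pieces}
The set $G(\R^k)$ is covered by a family $\mathcal E$ of at most $e^D$ subspaces of dimension at most $k$.
\end{lemma}

Call a set \emph{elementary} if it has the form $\{(a,\xi,\tau):\ip av+\alpha_1\xi+\alpha_2\tau+\alpha_3\ge0\}$, with $\alpha\in\R^3$ and $v\in E+E'$ for some $E,E'\in\mathcal E$. Let $\mathcal A$ be the class of Boolean combinations of six elementary sets. In the next bound, it matters that the logarithm multiplies $k$ and not $D$.

\begin{lemma}\label{lem:dev}
Let $p\in(0,1]$, $u\ge0$ and $\gamma_p=(D+k\log(e/p)+u)/m$. For any law $P$, with probability at least $1-e^{-u}$, every $A\in\mathcal A$ with $P(A)\le p$ satisfies
\[
|P_m(A)-P(A)|\le C(\sqrt{p\gamma_p}+\gamma_p).
\]
\end{lemma}

The third lemma describes the expected score $S_{\theta_0}(w,w')=\E[y(\theta_0)g_{w,w'}(a,\tau)]$.

\begin{lemma}\label{lem:score}
Let Assumption \ref{as} hold, and let $\lambda\ge12R/\kappa$, $0<h\le\lambda/4$ and $h\ge6\sigma$. There is $b_0\in[-h,h]$ such that, for every $\theta_0\in\K$, the point $w_0=(\theta_0,b_0)$ satisfies
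\[
S_{\theta_0}(w_0,w)=0,\qquad S_{\theta_0}(w,w_0)\ge\frac{\kappa^3}{200\lambda}\min\{\|\theta-\theta_0\|,h\}
\qquad\text{for all }w=(\theta,b)\in\mathcal W.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Write $H_u=H+u$. We always have $\|\hat\theta-\theta_0\|\le2R$. If $h>\lambda/4$, then $6\sigma\le\lambda/8$ forces $H_u/m+\beta>1/(8C_*)$, and the claim follows from this trivial bound.

Now suppose that $h\le\lambda/4$, and put $p=h/\lambda$. Since $h\ge6\sigma$ and $h\ge\lambda k/m$, we have $1/p\le8(1+T)/\kappa$. Hence $\gamma_p\le C_\kappa H_u/m$, with a constant that does not depend on $C_*$.

The function $y(\theta_0)g_{w,w'}$ equals $\one_{A^+}-\one_{A^-}$ with $A^\pm\in\mathcal A$: each of its two signs uses one elementary set, and each of its two indicators uses two. Both $A^+$ and $A^-$ lie in $\{|\ell_w(a)+\tau|\le h\}$, which has probability at most $p$. Flipping $\beta m$ bits changes $\hat S$ by at most $2\beta$. So, on the event of Lemma \ref{lem:dev}, for all admissible pairs and all $w,w'$,
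\[
|\hat S(w,w')-S_{\theta_0}(w,w')|\le\Delta:=C_\kappa\Big(\sqrt{\frac{hH_u}{\lambda m}}+\frac{H_u}m\Big)+2\beta .
\]
The definition of $\hat w$ and the identity in Lemma \ref{lem:score} give
\[
S_{\theta_0}(\hat w,w_0)\le\max_{w'}\hat S(\hat w,w')+\Delta\le\max_{w'}\hat S(w_0,w')+\Delta\le2\Delta .
\]
The inequality in Lemma \ref{lem:score} then yields
\begin{equation}\label{eq:min}
\min\{\|\hat\theta-\theta_0\|,h\}\le C'_\kappa\Big(\sqrt{\frac{h\lambda H_u}m}+\frac{\lambda H_u}m+\lambda\beta\Big),
\end{equation}
where $C'_\kappa\ge1$ does not depend on $C_*$. The right side is at most $2C'_\kappa h/\sqrt{C_*}$, which is less than $h$ for $C_*=9(C'_\kappa)^2$. Thus \eqref{eq:min} bounds $\|\hat\theta-\theta_0\|$ itself. Finally,
\[
\sqrt{h\lambda H_u/m}\le\sqrt{6\sigma\lambda H_u/m}+\sqrt{C_*}\,\lambda(H_u/m+\beta),
\]
and substituting $\lambda=48\Lambda/\kappa$ proves the theorem.
\end{proof}

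\subsection{Proof of Theorem \ref{thm:lower}}

We first construct a network whose range contains both an orthant of dimension of order $k$ and a cube of dimension of order $D$. The three statements below are proved in Appendix \ref{app:low}.

\begin{proposition}\label{prop:net}
Let $k\ge6$, $n\ge2$, $d\ge16k$, $D\le d$, and $k_1=\lceil k/2\rceil$. There are an integer $N\ge\max\{2,D/40\}$ and a network $G$ whose range contains $(x,z\omega,0)\in\R^d$ for all $x\in[0,\infty)^{k_1}$, $z>0$ and $\omega\in\{0,1\}^N$.
\end{proposition}

Fix this network, the distributions in Theorem \ref{thm:lower}, and a decoder. Let $\F_r$ be the event that some admissible pair has $\|\hat\theta-\theta_0\|\ge r$.

\begin{lemma}\label{lem:fano}
We have $\Pr(\F_r)\ge1/4$ for $r=c\min\{R,\eps_m(D)\}$.
\end{lemma}

The next lemma exploits uniformity. It uses many pairs of nearby targets. Each pair may be confused only with small probability, but the pairs are almost independent and the decoder must succeed on all of them.

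\begin{lemma}\label{lem:unif}
If $T\ge8^8k^2$, then $\Pr(\F_r)\ge1/5$ for $r=c\big(\sqrt{\sigma RkL/m}+RkL/m\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The first claim is Lemma \ref{lem:fano}. Suppose $D\ge k\log k$. If $T<8^8k^2$, then $H\le CD$ and the second claim follows from the first. Otherwise $\Lambda\le2R$, so
\[
\eps_m(H)\le\eps_m(D)+2\big(\sqrt{\sigma RkL/m}+RkL/m\big).
\]
Apply whichever of the two lemmas has the larger radius.
\end{proof}

\subsection{Proof of Theorem \ref{thm:erm}}

Let $\mathcal V$ be the union of the unit spheres of the spaces $E+E'$, for $E,E'\in\mathcal E$. Take a $1/2$-net of each sphere, and let $\mathcal V_0$ be the union of these nets. Then $|\mathcal V_0|\le e^{2D}5^{2k}\le e^{6D}$ and $\mathcal V\subset2\operatorname{conv}\mathcal V_0$. Expanding squares shows that, for $\theta,\theta_0\in G(\R^k)$,
\begin{equation}\label{eq:proj}
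\|\theta-z\|\le\|\theta_0-z\|\quad\Longrightarrow\quad\|\theta-\theta_0\|\le2\sup_{v\in\mathcal V}\ip{z-\theta_0}v .
\end{equation}
Write $X=\ip av$ for a unit vector $v$. For $\theta\in\K$, let $W$ be either $\ip a\theta+\xi$ or $\ip a\theta$. Then $\E[WX]=\ip\theta v$ and $\lambda\E[\sign(W+\tau)\mid a,\xi]=\psi_\lambda(W)$. By Cauchy--Schwarz and the sub-exponential tail of $W$,
\begin{equation}\label{eq:bias}
\big|\lambda\E[\sign(W+\tau)X]-\ip\theta v\big|\le\|(|W|-\lambda)_+\|_{L_2}\le C_K\Lambda e^{-\lambda/(C_K\Lambda)}.
\end{equation}

\begin{proof}[Proof of (a)]
Fix $E\in\mathcal E$ and $v\in\mathcal V_0$, and let $Z=m\sup_{\theta\in E}|(P_m-P)(y(\theta)X)|$. The signs $y(\theta)$, $\theta\in E$, form a class of VC dimension at most $k+1$. For a finitely supported probability $Q$, apply Haussler's bound \cite[Theorem 2.6.4]{vdVW} to the probability proportional to $X^2dQ$. It shows that, for $\delta\in(0,1)$, the functions $y(\theta)X$ are covered by $(C/\delta)^{Ck}$ balls of $L_2(Q)$-radius $\delta\|X\|_{L_2(Q)}$. The uniform entropy inequality \cite[Theorem 2.14.1]{vdVW} therefore gives $\E Z\le C\sqrt{km}\,\|X\|_{L_2}=C\sqrt{km}$.

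Replacing the $i$-th sample by an independent copy changes $Z$ by at most $|X_i|+|X_i'|$. So the $i$-th Doob martingale difference of $Z$ is at most $|X_i|+1$ in absolute value, where $X_i$ is independent of the past. Its conditional moment generating function is thus at most $e^{C_Ks^2}$ for $|s|\le1/C_K$. Chernoff's bound gives
\[
Z\le C\sqrt{km}+C_K(\sqrt{mt}+t)
\]
with probability at least $1-e^{-t}$. Take $t=7D+u$ and a union bound over $(E,v)$. Since $m\ge D+u$, we obtain
\[
\sup_{\theta_0\in\K,\,v\in\mathcal V}\lambda\,|(P_m-P)(y(\theta_0)X)|\le C_K\lambda\sqrt{(D+u)/m}\le\eps/4 .
\]
The bias \eqref{eq:bias} is also at most $\eps/4$, and \eqref{eq:proj} concludes the proof.
\end{proof}

\begin{proof}[Proof of (b)]
Apply Lemma \ref{lem:dev} with $p=2^{-l}$ for each integer $0\le l\le\log_2m$, and with $u+\log(1+\log_2m)$ in place of $u$. With probability at least $1-e^{-u}$,
\begin{equation}\label{eq:rel}
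|P_m(A)-P(A)|\le C\big(\sqrt{P(A)\gamma}+\gamma\big)\qquad\text{for all }A\in\mathcal A .
\end{equation}
For $\theta,\theta_0\in\K$ put $\chi=y(\theta_0)-\sign(\ip a\theta+\tau)$. Let $v\in\mathcal V$ and $t_0=C_K\log(em)$. We split $X$ into $\psi_{t_0}(X)=\int_0^{t_0}\sign(X)\one\{|X|>t\}\,dt$ and a remainder.

The function $\frac12\chi\sign(X)\one\{|X|>t\}$ is a difference of the indicators of two sets in $\mathcal A$, both contained in $\{\chi\ne0,\,|X|>t\}$. Integrating over $\tau$ and using Cauchy--Schwarz,
\[
\Pr(\chi\ne0,\,|X|>t)\le\frac{\E\big[|\ip a{\theta_0-\theta}+\xi|\,\one\{|X|>t\}\big]}{2\lambda}
\le\frac{\|\theta-\theta_0\|+2\sigma}{2\lambda}\Pr(|X|>t)^{1/2}.
\]
Since $\int_0^\infty\Pr(|X|>t)^{1/4}dt\le C_K$, integrating \eqref{eq:rel} over $t$ gives
\[
|(P_m-P)(\chi\psi_{t_0}(X))|\le C_K\Big(\sqrt{\gamma(\|\theta-\theta_0\|+\sigma)/\lambda}+\gamma\log(em)\Big).
\]

The remainder satisfies $|\chi(X-\psi_{t_0}(X))|\le2(|X|-t_0)_+$. By convexity, $\sup_{\mathcal V}P_m(|X|-t_0)_+\le\max_{\mathcal V_0}P_m(2|X|-t_0)_+$. Our choice of $t_0$ ensures that
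\[
\E\exp\big(c(2|X|-t_0)_+/K\big)\le1+2e^{-ct_0/K}\le1+1/m .
\]
By Markov's inequality and a union bound, the maximum over $\mathcal V_0$ is at most $C_K\gamma$ with probability at least $1-e^{-u}$. The same display gives $\E(|X|-t_0)_+\le C_K/m$.

Let $r_j=\|\theta^{(j)}-\theta_0\|$. By \eqref{eq:bias}, $|\lambda\E[\chi X]-\ip{\theta_0-\theta}v|\le C_K\lambda/m$. So \eqref{eq:proj} yields
\[
r_{j+1}\le C_K\big(\sqrt{\lambda\gamma(r_j+\sigma)}+\lambda\gamma\log(em)\big)
\le\tfrac12r_j+C_K'\big(\sqrt{\sigma\lambda\gamma}+\lambda\gamma\log(em)\big).
\]
Iterate this, and note that $2^{-j}r_0\le R/m\le\lambda\gamma$ for $j\ge\log_2m$.
\end{proof}

\section{Conclusion}

Uniform one-bit recovery over the range of a ReLU network has minimax error of order $\min\{R,\eps_m(H)\}$ under mild conditions on the dimensions. The rate is attained with heavy-tailed designs, an unknown noise law, and a dithering range that does not grow with the precision. For sub-exponential data without flips, repeated projection onto the range of the network attains it up to logarithms. We leave open whether a polynomial-time method attains the exact rate under conditions on the weights such as those of \cite{QWY}.

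\appendix

\section{Lemmas for Theorem \ref{thm:upper}}\label{app:up}

\subsection{Linear Pieces and Uniform Deviations}

We use two standard facts about VC classes.

\begin{enumerate}
\item[(F1)] If $f$ ranges over a $V$-dimensional vector space of functions, then the sets $\{f\ge0\}$ have VC dimension at most $V$, and so do the sets $\{f>0\}$. A class of VC dimension at most $V$ cuts out at most $(eJ/V)^V$ subsets of any $J\ge V$ points. See \cite[\S2.6]{vdVW}.
\item[(F2)] Suppose a class has VC dimension at most $V\ge1$ and all its members have probability at most $p\le1$. With probability at least $1-e^{-t}$,
\[
\sup_A|P_m(A)-P(A)|\le C\Big(\sqrt{\frac{p\,(V\log(e/p)+t)}m}+\frac{V\log(e/p)+t}m\Big).
\]
This is a form of the relative deviation bound of \cite{LLS}. It also follows from \cite[Proposition 2.1]{GG} and Talagrand's inequality.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:pieces}]
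Consider the inputs that share an activation pattern in the first $l-1$ layers. On this set, the pre-activations of layer $l$ are at most $d$ fixed linear forms in $x\in\R^k$. By (F1) they produce at most $(ed/k)^k$ patterns. Hence there are at most $(ed/k)^{kn}=e^D$ patterns in all. On each of them, $G$ agrees with a linear map on $\R^k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dev}]
Fix the Boolean function and the six pairs of subspaces. There are at most $2^{64}e^{12D}$ choices. Each elementary set now ranges over a class of VC dimension at most $V=2k+3$. The resulting subclass of $\mathcal A$ cuts out at most $(eJ/V)^{6V}$ subsets of $J\ge V$ points, so its VC dimension is at most $Ck$. Apply (F2) to its members of probability at most $p$, with $t=u+12D+64\log2$. A union bound and $D\ge1$ finish the proof.
\end{proof}

\subsection{The Expected Score}

\begin{proof}[Proof of Lemma \ref{lem:score}]
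On the event $\{|\xi|\le\sigma\}$ we have $\xi+h/2\ge h/3$. Hence
\[
\E\psi_h(\xi+h/2)\ge\tfrac34\cdot\tfrac h3-\tfrac14h=0 ,
\]
and likewise $\E\psi_h(\xi-h/2)\le0$. By continuity, $\E\psi_h(\xi-b_0)=0$ for some $|b_0|\le h/2$. Put $\Psi(t)=\E\psi_h(\xi-b_0+t)$. The function $\psi_h$ is nondecreasing, and $|\xi-b_0|\le2h/3$ with probability at least $3/4$. Therefore
\begin{equation}\label{eq:Psi}
\Psi(0)=0,\qquad\sign(t)\Psi(t)\ge\tfrac34\min\{|t|,h/3\}.
\end{equation}

Condition on $(a,\xi)$ with $|\ell_w(a)|\le\lambda-h$. Then $\ell_w(a)+\tau$ has density $1/(2\lambda)$ on all of $[-h,h]$. Since $\int_{-h}^h\sign(z+t)\,dz=2\psi_h(t)$,
\[
\E\big[y(\theta_0)\one\{|\ell_w(a)+\tau|\le h\}\mid a,\xi\big]=\frac1\lambda\psi_h\big(\xi-b_0+\ell_{w_0}(a)-\ell_w(a)\big).
\]
As $\xi$ is independent of $a$, it follows that
\begin{equation}\label{eq:id}
S_{\theta_0}(w,w')=\frac1\lambda\E\Big[\sign\big(\ell_{w'}(a)-\ell_w(a)\big)\,\Psi\big(\ell_{w_0}(a)-\ell_w(a)\big)\,\one\{|\ell_w(a)|\le\lambda-h\}\Big].
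\end{equation}
This vanishes at $w=w_0$, which is the first claim.

For the second claim, let $X=\ip av$ with $\|v\|=1$. Since $X$ is centered and has variance one,
\[
\kappa/2\le\E X_+\le\kappa/4+\Pr(X\ge\kappa/4)^{1/2}.
\]
So $\Pr(X\ge\kappa/4)\ge\kappa^2/16$, and the same holds for $-X$. Using the tail whose sign agrees with that of $b_0-b$, we get
\[
\Pr\big(|\ell_{w_0}(a)-\ell_w(a)|\ge\kappa\|\theta-\theta_0\|/4\big)\ge\kappa^2/16 .
\]
On the other hand, Chebyshev's inequality gives
\[
\Pr(|\ell_w(a)|>\lambda-h)\le\Pr(|\ip a\theta|>\lambda/2)\le4R^2/\lambda^2\le\kappa^2/32 .
\]
For $w'=w_0$ the integrand in \eqref{eq:id} is nonnegative. Hence \eqref{eq:Psi} yields
\[
S_{\theta_0}(w,w_0)\ge\frac3{4\lambda}\cdot\frac{\kappa^2}{32}\min\Big\{\frac{\kappa\|\theta-\theta_0\|}4,\frac h3\Big\}
\ge\frac{\kappa^3}{200\lambda}\min\{\|\theta-\theta_0\|,h\}.\qedhere
\]
\end{proof}

\section{Lemmas for Theorem \ref{thm:lower}}\label{app:low}

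\subsection{Construction of the Network}

\begin{proof}[Proof of Proposition \ref{prop:net}]
Let $k_2=k-k_1-1\in[k/4,k/2]$, $B=\lfloor\log_2(d/(8k))\rfloor\ge1$, $q=2^B$ and $N=k_2B(n-1)$. The input consists of $x\in[0,\infty)^{k_1}$, one coordinate equal to $1$, and $k_2$ integers in $[0,q^{n-1})$. A ReLU unit can copy a nonnegative value, so we carry $x$ and the constant $1$ through the hidden layers. This constant supplies all offsets.

Each integer is decoded by its own chain of units. Suppose that, on entering layer $l\le n-1$, the current remainder $t\in\{0,\dots,q^{n-l}-1\}$ is a linear form in the outputs of layer $l-1$. Put $Q=q^{n-l-1}$ and $\delta=\lfloor t/Q\rfloor$. Layer $l$ computes $t_+$ and both terms on the left of
\[
(t-jQ+1)_+-(t-jQ)_+=\one\{\delta\ge j\},\qquad1\le j<q .
\]
Every function of $\delta$ that vanishes at $0$ is a linear combination of these indicators. So the $B$ binary digits of $\delta$ and the next remainder $t-Q\delta$ are linear forms in the outputs of layer $l$. Layer $l+1$ stores the digits in $B$ new units, and later layers copy them.

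Layer $n$ outputs $x$, all $N$ digits, and zeros. Every digit string $\omega\in\{0,1\}^N$ occurs. Positive homogeneity of $G$ then gives every vector $(x,z\omega,0)$. The number of units used in a layer is at most
\[
k+k_2(2q+Bn)\le\frac d{16}+\frac d8+\frac D{2\log2}\le d .
\]
Finally, $B\ge\max\{1,\log_2(d/k)-4\}\ge\frac15\log_2(d/k)\ge\frac15\log(ed/k)$. Hence $N\ge D/40$, and also $N\ge k_2\ge2$.
\end{proof}

In the rest of this appendix, all targets have the form $\theta_v=(R/2)e_1+v$ with $v\perp e_1$ and $\|v\|\le R/2$. Write $a^{(j)}$ for the coordinates of $a$, and set
\[
s=\sigma/2,\qquad\tau'=\tau+(R/2)a^{(1)},\qquad Z=\tau'+\xi,\qquad y[v]=y(\theta_v)=\sign(\ip av+Z).
\]
The variables $\tau'$, $\xi$ and $(a^{(j)})_{j\ge2}$ are independent. Whatever the law of $\tau$, the density of $\tau'$ is at most $1/R$. The density of $Z$ is at most $\min\{1/R,1/\sigma\}\le2/\Lambda$.

\subsection{Bit Flips and Depth}

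\begin{proof}[Proof of Lemma \ref{lem:fano}]
We bound two radii separately. The larger one is at least $c\min\{R,\eps_m(D)\}$.

\emph{Bit flips.} Let $\beta>0$ and $r=\min\{R/2,\Lambda\beta/4\}$. Then $\Pr(y[0]\ne y[re_2])\le2r/\Lambda\le\beta/2$. By Markov's inequality, with probability at least $1/2$ the two bit strings differ in at most $\beta m$ places. In that case one string is admissible for both targets, so $\Pr(\F_{r/2})\ge1/2$.

\emph{Depth.} There is $\Omega\subset\{0,1\}^N$ with $|\Omega|\ge\max\{4,2^{N/8}\}$ and pairwise Hamming distances at least $N/8$. For $N\ge16$ this is the Varshamov--Gilbert bound \cite[Lemma 2.9]{Tsy}. For $N<16$, split the coordinates into two nearly equal blocks and take the four words that are constant on each. For $r\le R/2$, let $V$ be uniform on $r\Omega/\sqrt N$ and independent of the sample. Its values have norm at most $r$ and are $r/\sqrt8$-separated. We bound the mutual information $I=I(V;y[V]\mid a,\tau)$ in two ways.

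First, put $\varsigma^2=\E[\ip aV^2\mid a]$. This is independent of $Z$, and $\E\varsigma\le r$. Given $(a,\tau,\xi)$, the probability that $y[V]\ne\sign Z$ is at most $\min\{1,\varsigma^2/Z^2\}$. The binary entropy of $p$ is at most $Cp^{3/4}$. Since $V$ is independent of $(a,\tau,\xi)$,
\[
I\le I(V;y[V]\mid a,\tau,\xi)\le\frac C\Lambda\,\E\int_\R\min\big\{1,(\varsigma/|z|)^{3/2}\big\}\,dz\le\frac{Cr}\Lambda .
\]

Second, let $\sigma>0$. Then $\Pr(y[v]=1\mid a,\tau)=\phi((\tau'+\ip av)/s)$. Differentiating in $x$ verifies that
\[
\mathrm{KL}\big(\mathrm{Ber}(\phi(t+x))\,\|\,\mathrm{Ber}(\phi(t))\big)=\int_0^xz\,\phi'(t+z)\,dz .
\]
Also $\E\phi'(\tau'/s+z)\le\min\{1/4,s/R\}\le\sigma/\Lambda$ for every $z$. The information $I$ is at most the average divergence from the conditional law of $y[0]$, so
\[
I\le\frac\sigma\Lambda\cdot\frac{\E\ip aV^2}{2s^2}\le\frac{2r^2}{\sigma\Lambda}.
\]

Take $r=c\min\{R,\max\{\Lambda D/m,\sqrt{\sigma\Lambda D/m}\}\}$. For small $c$, one of the two bounds gives $mI\le\frac14\log|\Omega|$. The observations are i.i.d.\ given $V$, so they carry information at most $mI$ about $V$. By Fano's inequality, every test for $V$ errs with probability at least $1-(mI+\log2)/\log|\Omega|\ge1/4$. Applying this to the target nearest to $\hat\theta$ gives $\Pr(\F_{r/6})\ge1/4$.
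\end{proof}

\subsection{The Cost of Uniformity: A Second-Moment Argument}

\begin{proof}[Proof of Lemma \ref{lem:unif}]
Put $\rho=RT^{-1/4}$. Consider the nonnegative vectors of norm at most $R/4$ supported on coordinates $3,\dots,k_1$. Let $v_1,\dots,v_M$ be a maximal $\rho$-separated set of them. A volume comparison gives $M\ge(R/(8\rho))^{k_1-2}$. Since $k_1-2\ge k/6$ and $T\ge8^8k^2$,
\begin{equation}\label{eq:M}
\log M\ge\frac k{48}\log T\ge\frac{kL}{50},\qquad kL^2T^{-3/4}\le L^2T^{-1/4}\le C .
\end{equation}
For $r\le R/4$, pair $v_j$ with $v_j'=v_j+re_2$. Let $g=a^{(2)}$ and $U_j=\ip a{v_j}+\tau'$. Then $g$, $\xi$ and $(U_j)_j$ are independent. Given $(a^{(i)})_{i\ge3}$, the density of $U_j$ is at most $1/R$. For $l\ne j$, the difference $U_l-U_j$ is a function of these coordinates and is Gaussian with variance at least $\rho^2$. Hence
\begin{equation}\label{eq:dens}
(U_j,U_l)\text{ has joint density at most }1/(R\rho).
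\end{equation}

\emph{Step 1: a pair with identical bits.} Let $r=c_1RkL/m\le c_1RL/T$, with $c_1$ small. For a single measurement, let $p_j=\Pr(y[v_j]\ne y[v_j'])$, and let $p_{jl}$ be the probability that both pairs $j$ and $l$ disagree. Given $(g,\xi)$, disagreement confines $U_j$ to an interval of length $r|g|$. So $p_j\le r/R\le1/4$, and $p_{jl}\le r^2/(R\rho)$ by \eqref{eq:dens}. Define
\[
Y=\frac1M\sum_{j=1}^M\frac{\one\{y_i[v_j]=y_i[v_j']\text{ for all }i\le m\}}{(1-p_j)^m}.
\]
Then $\E Y=1$. Since $1-p_j-p_l+p_{jl}\le(1+2p_{jl})(1-p_j)(1-p_l)$,
\[
\E Y^2\le\frac{e^{2mr/R}}M+\exp\Big(\frac{2mr^2}{R\rho}\Big)\le\frac{e^{2c_1kL}}M+\exp\big(2c_1^2kL^2T^{-3/4}\big)\le3
\]
by \eqref{eq:M}. Thus $\Pr(Y>0)\ge1/3$. When $Y>0$, two targets at distance $r$ produce the same data. Hence $\Pr(\F_{r/2})\ge1/3$, which proves the lemma when $\sigma\le RkL/m$.

\emph{Step 2: a pair confused by the noise.} Now let $\sigma>RkL/m$ and $r=c_2\sqrt{\sigma RkL/m}$, with $c_2$ small. Then $r\le s\le R/4$. For a single measurement, set $x=rg/s$, $t_j=U_j/s$, and
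\[
\eta_j=\frac{\phi(t_j+x)-\phi(t_j)}{\phi'(t_j)}\,\big(\one\{y[v_j]=1\}-\phi(t_j)\big).
\]
Because $\phi'=\phi(1-\phi)$, the variable $1+\eta_j$ is the likelihood ratio of the law of $y[v_j']$ to that of $y[v_j]$, given $(a,\tau)$, evaluated at $y[v_j]$. In particular $\E\eta_j=0$.

Since $|(\log\phi')'|\le1$, the first factor of $\eta_j$ is at most $|x|e^{|x|}$ in absolute value. The second factor has conditional variance $\phi'(t_j)$. By conditional Cauchy--Schwarz, the independence of $g$, and $r\le s$,
\[
|\E\eta_j\eta_l|\le\E\big[x^2e^{2|x|}\big]\,\E\sqrt{\phi'(t_j)\phi'(t_l)}\le\frac{Cr^2}{s^2}\,\E\sqrt{\phi'(t_j)\phi'(t_l)} .
\]
We have $\int\phi'=1$ and $\int\sqrt{\phi'}=\pi$. So the last expectation is at most $s/R$ if $j=l$, and at most $\pi^2s^2/(R\rho)$ otherwise, by \eqref{eq:dens}.

Let $\eta_{j,i}$ be the value of $\eta_j$ on the $i$-th sample. Put $\mathcal L_j=\prod_{i\le m}(1+\eta_{j,i})\ge0$ and $\bar{\mathcal L}=M^{-1}\sum_j\mathcal L_j$. Then $\E\mathcal L_j\mathcal L_l=(1+\E\eta_j\eta_l)^m$. Using $\sigma/\rho\le T^{-3/4}$ and \eqref{eq:M},
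\[
\E\bar{\mathcal L}^2\le\frac{e^{Cc_2^2kL}}M+\exp\big(Cc_2^2kLT^{-3/4}\big)\le3 .
\]

Let $\delta=\Pr(\F_{r/2})$. Let $A_j$ be the event that the decoder, given the bits $(y_i[v_j])_i$, returns a point at distance less than $r/2$ from $\theta_{v_j'}$. Then $A_j\subset\F_{r/2}$. By the change of measure, $\E[\mathcal L_j\one_{A_j}]$ is the probability that the decoder returns such a point when given the bits $(y_i[v_j'])_i$. This probability is at least $1-\delta$. Averaging over $j$ gives
\[
1-\delta\le\E\big[\bar{\mathcal L}\,\one_{\F_{r/2}}\big]\le\sqrt{3\delta},
\]
so $\delta\ge1/5$. In this case $\sqrt{\sigma RkL/m}\ge RkL/m$, and the lemma follows.
\end{proof}

\end{document}
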